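\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Ir}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\op}[3]{\langle #1\vert #2\vert #3\rangle}

\begin{document}

\begin{center}
{\LARGE\bf An elementary bound on the excitations of the\\[4pt]
111 interface in the quantum XXZ model}\\[18pt]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent
{\bf Abstract}
We give a short, self-contained proof of the theorem of Bolina, Contucci,
Nachtergaele and Starr that the 111 interface of the XXZ ferromagnet, at fixed
magnetization, has excitations of energy $O(1/R^2)$ localized in a cylinder of
radius $R$. We recover the full dependence on the anisotropy and the filling
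factor, with a smaller constant and for all $R$. The energy of the trial state
is controlled by a telescoping sum, and its norm by permutation symmetry.
Equivalence of ensembles is replaced by one inequality for a pair of sites,
which needs no limit theorem.

\medskip\noindent
{\small\bf MSC numbers:} 82B10, 82B24, 82D40

\section{Introduction and main results}

A domain wall can change the low-lying spectrum of a ferromagnet completely.
The standard example is the spin 1/2 XXZ model on $\Ir^3$,
\begin{equation}\label{model}
H_\Lambda=-\sum_{\{x,y\}\subset\Lambda,\ |x-y|=1}
\Big[\Delta^{-1}\big(S^{(1)}_xS^{(1)}_y+S^{(2)}_xS^{(2)}_y\big)
+S^{(3)}_xS^{(3)}_y\Big]+\text{boundary terms},
\end{equation}
with $\Delta=(q+q^{-1})/2$ and $0<q<1$. Its translation invariant ground states
have a gap. Suitable boundary terms produce ground states with an interface
perpendicular to the 111 direction \cite{ASW,GW}, and these have none. This was
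shown by Koma and Nachtergaele for the analogous states in two dimensions
\cite{KN}, and by Matsui in all dimensions $\geq2$ \cite{Mat}.

Bolina, Contucci, Nachtergaele and Starr \cite{BCNS} made the statement
quantitative. Let $\gamma_R$ be the lowest energy of an excitation that
preserves the magnetization and is localized in a cylinder $\Lambda_R$ of radius
$R$. Their main result is that, for $\Lambda$ much larger than $\Lambda_R$,
\begin{equation}\label{old}
\gamma_R\leq 100\,\frac{q^{2(1-\delta)}}{1-q^2}\,\frac1{R^2}
\qquad\text{for } R>70 .
\end{equation}
Here $\delta=\delta(q,\nu)\in[0,1/2]$ is the distance to the integers of the
chemical potential $\mu$ that corresponds to the filling factor $\nu$ of the
interface. We prove the following slightly stronger statement. Precise
definitions are in Section~\ref{sec:states}.

\medskip\noindent
{\bf Main Result:}
{\em Let $R>0$. Let $\Lambda\supset\Lambda_R$ be a cylinder that contains the
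interface and whose base has $A\geq\max\{5(R+2)^2,\;2+20/q\}$ sites. Then
\begin{equation}\label{main}
\gamma_R\leq 100\,\frac{q^{2(1-\delta)}}{1-q^4}\,\frac1{R^2}.
\end{equation}
In the limit $\Lambda\nearrow\Ir^3$ the constant $100$ may be replaced by $64$.}

\medskip
As in \cite{BCNS}, the limit is taken along volumes and magnetizations for which
$\mu$ converges, and the assertion concerns $\limsup\gamma_R$. No relation
between the length of $\Lambda$ and the size of its base is required. Volumes
comparable to $\Lambda_R$ are treated in Section~\ref{sec:ratio}. There we also
show that $\gamma_R\leq20/R^2$ for every $q$ as soon as $A\geq5(R+2)^2$, so the
divergence of \eqref{old} as $q\to1$ is not a property of the model.

The proof is variational. The cylinder is a union of parallel chains, called
sticks. If $N_s$ is the number of down spins in the stick $s$, and $\psi_0$ is
the ground state with $n$ down spins, our trial state is
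\begin{equation}\label{ansatz}
\psi=F\psi_0,\qquad F=\sum_s\phi(s)\Big(N_s-\frac nA\Big),
\end{equation}
where $\phi$ is a pyramid over a hexagon. It is the first-order term of the phase
rotation $e^{i\epsilon F}\psi_0$, which is the type of perturbation used in
\cite{BCNS}.

The proof of \eqref{old} in \cite{BCNS} passes through the local central limit
theorem, activity bounds and an equivalence of ensembles theorem. It also uses
separate estimates for the XXZ chain, a continuum approximation, and numerical
values for a Bessel function. The same authors studied linear perturbations in
\cite{BCNS2}. There the ground state is a grand canonical product state, so the
difficulty of fixed magnetization does not arise, and the prefactor stays bounded
as $q\to1$. Caputo and Martinelli \cite{CM1,CM2} worked at fixed magnetization
and showed that the inverse square of the linear size of the base is the true
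order of the gap. The upper bound in \cite{CM1} does not track the dependence on
$q$ and on the filling factor, and so does not give \eqref{old}.

Several of our ingredients are known. The representation of the energy as the
Dirichlet form of an exclusion process is used in \cite{CM1}. The relation
between the variance and the covariance of the $N_s$ appears in
\cite[Section~2]{CM2}. Lemma~\ref{lem:mode} is a theorem of Darroch \cite{Dar}
(see also Samuels \cite{Sam}), and we include its short proof. Adjusting the
chemical potential to a prescribed particle number is a standard device, found in
both \cite{BCNS} and \cite{CM2}. What we add is the observation that the norm of
\eqref{ansatz} is controlled by a single two-site probability, and that Darroch's
theorem bounds this probability on the side that is needed. The rest is exact
summation.

Section~\ref{sec:states} defines the states and Section~\ref{sec:pair} proves the
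two-site inequality. The energy of $\psi$ is estimated in
Section~\ref{sec:energy}. Its norm is computed in Section~\ref{sec:norm}, where
the proof is completed. Section~\ref{sec:mode} contains Darroch's theorem.

\section{Interface states of the XXZ model}\label{sec:states}

We use the geometry of \cite{BCNS}. For $x\in\Ir^3$ let $l(x)=x^1+x^2+x^3$. The
level sets of $l$ are called planes, and $\T$ is the triangular lattice
$\{l=0\}$. Define sites $\sigma_l$ by $\sigma_0=0$ and
$\sigma_{l+1}=\sigma_l+e_{i(l)}$, where $i(l)\in\{1,2,3\}$ and
$i(l)\equiv l+1\pmod 3$. Fix an even integer $L$. The \emph{stick} $s\in\T$ is the
set $\{s+\sigma_l:|l|\leq L/2\}$. The cylinder $\Lambda$ is the union of the
sticks in a finite base $\Gamma\subset\T$ with $A=|\Gamma|\geq3$, so each of its
$L+1$ planes has $A$ sites. The cylinder $\Lambda_R\subset\Lambda$ has base
$\Gamma_R=\{s\in\T:|s|\leq R\}$, where $|s|$ is the Euclidean norm.

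Basis vectors are labeled by configurations $\alpha\in\{0,1\}^\Lambda$, where
$\alpha_x=1$ means a down spin, or particle. We write $N=\sum_x\alpha_x$. With
its boundary terms, the Hamiltonian \eqref{model} is $H_\Lambda=\sum h_{xy}$. The
sum runs over the bonds $(x,y)=(x,x+e_j)$ in $\Lambda$, and $h_{xy}$ is the
orthogonal projection of the two spins at $x,y$ onto
\begin{equation}\label{xi}
\xi=\frac{q\ket{10}-\ket{01}}{\sqrt{1+q^2}} .
\end{equation}

For $0<n<|\Lambda|$, the canonical ground state is
\[
\psi_0=\sum_{\alpha:\,N=n}\sqrt{\pi(\alpha)}\,\ket\alpha,
\qquad
\pi(\alpha)=\frac1Z\prod_{x\in\Lambda}q^{2l(x)\alpha_x},
\]
where $Z$ makes $\pi$ a probability measure on $\{N=n\}$. We write $\avg{\cdot}$
for its expectation. The measure $\pi$ has two evident properties.
\begin{itemize}
\item[(a)] It is invariant under permutations of the sites of any one plane.
\item[(b)] Moving a particle to an empty site one plane higher multiplies the
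weight by $q^2$.
\end{itemize}
By (b) and \eqref{xi}, $H_\Lambda\psi_0=0$. We define
\[
\gamma_R=\inf\frac{\op{\psi}{H_\Lambda}{\psi}}{\|\psi\|^2},
\]
with the infimum over nonzero vectors $\psi=X\psi_0$ orthogonal to $\psi_0$, where
$X$ acts in $\Lambda_R$ and commutes with $N$. For connected $\Lambda$, $\psi_0$
is the only ground state with $n$ particles \cite{ASW}, so $\gamma_R$ also bounds
the spectral gap from above.

Let $x\neq x'$ lie in plane $l$ and let $y$ lie in plane $l+1$. By (a), the
probabilities
\[
u_l=\pi(\alpha_x=0,\ \alpha_y=1),\qquad w_l=\pi(\alpha_x=0,\ \alpha_{x'}=1)
\]
depend only on $l$. Their sums
\[
U=\sum_{l=-L/2}^{L/2-1}u_l,\qquad W=\sum_{l=-L/2}^{L/2}w_l>0
\]
will govern the energy and the norm of the trial state, respectively.

In the grand canonical ensemble $\Prob_\mu$, the $\alpha_x$ are independent, and a
site in plane $l$ is occupied with probability
\[
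p_l(\mu)=\frac{q^{2(l-\mu)}}{1+q^{2(l-\mu)}} .
\]
Each $p_l$ increases continuously from $0$ to $1$ as $\mu$ runs through the reals.
For every value of the chemical potential, conditioning on $N=n$ gives $\pi$. From
now on $\mu$ denotes the unique solution of
\begin{equation}\label{mu}
\sum_{x\in\Lambda}p_{l(x)}(\mu)=n,
\end{equation}
and $\delta=\operatorname{dist}(\mu,\Ir)$. These are the $\mu$ and $\delta$ of
\cite{BCNS}. We say that $\Lambda$ \emph{contains the interface} if
$|\mu|\leq(L+1)/2$. In that case $\Lambda$ has a plane $k$ with $|k-\mu|=\delta$,
and
\begin{equation}\label{pk}
p_k(\mu)\big(1-p_k(\mu)\big)=\frac{q^{2\delta}}{(1+q^{2\delta})^2}
\geq\frac{q^{2\delta}}4\geq\frac q4 .
\end{equation}

\section{Comparison of ensembles on two sites}\label{sec:pair}

The two ensembles need to be compared only once. We use the fact that a sum of
independent $\{0,1\}$-valued variables, if its mean is an integer, has that
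integer as a most probable value (Lemma~\ref{lem:mode}).

\begin{theorem}[Two-site inequality]\label{thm:pair}
Suppose $2\leq n\leq|\Lambda|-2$. For every plane $l$ of $\Lambda$,
\[
w_l\geq p_l(\mu)\big(1-p_l(\mu)\big)-\frac1{A-2}.
\]
\end{theorem}

\begin{proof}
Fix $x\neq x'$ in plane $l$, and let $S$ be the number of particles on the other
$|\Lambda|-2$ sites. Choose $\mu'$ so that $S$ has mean $n-1$ under
$\Prob_{\mu'}$. Put $p=p_l(\mu)$ and $p'=p_l(\mu')$. The probability
$\Prob_{\mu'}(N=n)$ is a weighted average of $\Prob_{\mu'}(S=j)$ over
$j=n-2,n-1,n$. By Lemma~\ref{lem:mode} it is at most $\Prob_{\mu'}(S=n-1)$. Hence
\[
w_l=p'(1-p')\,\frac{\Prob_{\mu'}(S=n-1)}{\Prob_{\mu'}(N=n)}\geq p'(1-p').
\]
By \eqref{mu} and the choice of $\mu'$,
\[
\sum_{y\in\Lambda\setminus\{x,x'\}}\big(p_{l(y)}(\mu')-p_{l(y)}(\mu)\big)
=(n-1)-(n-2p)=2p-1 .
\]
All terms of this sum have the same sign, and the $A-2$ terms from plane $l$ equal
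$p'-p$. Therefore $|p'-p|\leq1/(A-2)$. Since $t(1-t)$ is $1$-Lipschitz on $[0,1]$,
the theorem follows.
\end{proof}

\section{Bound on the energy}\label{sec:energy}

Let $\phi$ be a real function on $\T$ that vanishes outside $\Gamma_R$, and let
$\psi=F\psi_0$ as in \eqref{ansatz}. Then $F$ acts in $\Lambda_R$ and commutes with
$N$. By (a), $\avg{N_s}=n/A$, so $\psi$ is orthogonal to $\psi_0$. Set
\[
D(\phi)=\max_{i\neq j}\sum_{s\in\T}\big(\phi(s+e_j-e_i)-\phi(s)\big)^2 .
\]

\begin{theorem}[Energy of the trial state]\label{thm:energy}
\[
\op{\psi}{H_\Lambda}{\psi}\leq\frac{2U}{1+q^2}\,D(\phi).
\]
\end{theorem}

\begin{proof}
Consider a bond $(x,y)$ from plane $l$ to plane $l+1$, with $x$ in the stick $s$
and $y$ in the stick $t$. Let $\alpha^{xy}$ be $\alpha$ with the values at $x$ and
$y$ exchanged. If $(\alpha_x,\alpha_y)=(0,1)$, then
$q\sqrt{\pi(\alpha^{xy})}=\sqrt{\pi(\alpha)}$ by (b), and
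$F(\alpha^{xy})-F(\alpha)=\phi(s)-\phi(t)$. So \eqref{xi} gives
\begin{align*}
\op{\psi}{h_{xy}}{\psi}
&=\frac1{1+q^2}\sum_{\alpha:\,\alpha_x=0,\,\alpha_y=1}
\pi(\alpha)\big(F(\alpha^{xy})-F(\alpha)\big)^2\\
&=\frac{u_l}{1+q^2}\big(\phi(s)-\phi(t)\big)^2 .
\end{align*}
If $y=x+e_j$, then $t=s+e_j-e_{i(l)}$. For fixed $l$, the bonds with $j=i(l)$
contribute nothing. Each of the other two directions contributes at most
$u_lD(\phi)/(1+q^2)$. Now sum over $l$.
\end{proof}

\begin{lemma}[Bound on $U$]\label{lem:U}
$U\leq q^2/(1-q^2)$.
\end{lemma}

\begin{proof}
Let $r_l=\avg{\alpha_x}$ for $x$ in plane $l$. For $y$ in plane $l+1$, (b) gives
\[
r_l-r_{l+1}=\pi(\alpha_x=1,\alpha_y=0)-\pi(\alpha_x=0,\alpha_y=1)=(q^{-2}-1)\,u_l .
\]
The sum over $l$ telescopes to $(q^{-2}-1)U=r_{-L/2}-r_{L/2}\leq1$.
\end{proof}

\section{Bound for the denominator}\label{sec:norm}

\begin{theorem}[Norm of the trial state]\label{thm:norm}
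\[
\|\psi\|^2=W\Big[\sum_s\phi(s)^2-\frac1A\Big(\sum_s\phi(s)\Big)^2\Big].
\]
\end{theorem}

\begin{proof}
For distinct $s,t\in\Gamma$, write $N_s-N_t=\sum_l d_l$ with
$d_l=\alpha_{s+\sigma_l}-\alpha_{t+\sigma_l}$. Exchanging these two sites of plane
$l$ reverses the sign of $d_l$ and leaves every other $d_{l'}$ unchanged. By (a),
the $d_l$ are therefore orthogonal, and
\[
\avg{(N_s-N_t)^2}=\sum_l\avg{d_l^2}=2W .
\]
Again by (a), the $N_s$ have a common variance $a$, and distinct ones have a common
covariance $b$. We have just shown that $a-b=W$. Since $\sum_sN_s=n$ is constant,
$a+(A-1)b=0$. Thus $b=-W/A$ and $a=W-W/A$, which is the stated formula for
$\|\psi\|^2=\avg{F^2}$.
\end{proof}

\subsection{The pyramid Ansatz}

For $s\in\T$ let $\|s\|=\max_i|s^i|$. We choose
\[
\phi(s)=\max\{m-\|s\|,\,0\},\qquad m=\lfloor R/\sqrt2\rfloor+1 .
\]
Up to order and overall sign, the coordinates of $s$ are $(a,b,-a-b)$ with
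$a,b\geq0$. Hence $|s|\leq\sqrt2\,\|s\|$, and $\phi$ vanishes outside $\Gamma_R$.
For $j\geq1$ the hexagon $\|s\|=j$ has $6j$ points, so
\begin{align*}
\sum_s\phi(s)&=m+\sum_{j=1}^m6j(m-j)=m^3,\\
\sum_s\phi(s)^2&=m^2+\sum_{j=1}^m6j(m-j)^2=\frac{m^4+m^2}2 .
\end{align*}
Along the lattice line $s^3=c$, which has direction $e_1-e_2$, the function $\phi$
rises from $0$ to $\max\{m-|c|,0\}$ and then falls back to $0$, in steps of size $0$
or $1$. The other directions are equivalent by symmetry. Therefore
\[
D(\phi)=\sum_{|c|<m}2(m-|c|)=2m^2 .
\]

\subsection{Bound on the ratio}\label{sec:ratio}

For this $\phi$, Theorems~\ref{thm:energy} and~\ref{thm:norm} give
\[
\op{\psi}{H_\Lambda}{\psi}\leq\frac{4m^2U}{1+q^2},
\qquad
\|\psi\|^2\geq\frac{m^4W}2\Big(1-\frac{2m^2}A\Big).
\]
Since $m^2>R^2/2$, we conclude that whenever $A>2m^2$,
\begin{equation}\label{ratio}
\gamma_R\leq\frac{16}{(1+q^2)R^2}\cdot\frac1{1-2m^2/A}\cdot\frac UW .
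\end{equation}

\begin{proof}[Proof of the Main Result]
Let $k$ be the plane in \eqref{pk}. By \eqref{mu} and \eqref{pk}, both $n$ and
$|\Lambda|-n$ are at least $Aq/4\geq5$. So Theorem~\ref{thm:pair} applies, and
$W\geq w_k\geq q^{2\delta}/4-1/(A-2)$. The hypothesis on $A$ gives
\[
\frac1{A-2}\leq\frac q{20}\leq\frac{q^{2\delta}}{20},
\qquad
\frac{2m^2}A\leq\frac{(R+2)^2}A\leq\frac15 .
\]
In particular $W\geq q^{2\delta}/5$. With Lemma~\ref{lem:U}, \eqref{ratio} becomes
\[
\gamma_R\leq\frac{16}{(1+q^2)R^2}\cdot\frac54\cdot\frac{q^2}{1-q^2}\cdot
\frac5{q^{2\delta}}
=100\,\frac{q^{2(1-\delta)}}{1-q^4}\,\frac1{R^2}.
\]
As $A\to\infty$, the factors $5/4$ and $5$ are replaced by $1$ and $4$, which gives
the constant $64$.
\end{proof}

We add three remarks, none of which is needed for the Main Result.

\medskip\noindent
{\bf Comparable volumes.}
Every base $\Gamma\supset\Gamma_R$ contains the $3m^2-3m+1$ points of the support
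of $\phi$. For $R\geq12$ we have $m\geq9$, and so $1-2m^2/A\geq1/4$. The middle
factor in \eqref{ratio} is thus at most $4$, even when $\Lambda=\Lambda_R$.

\medskip\noindent
{\bf A bound uniform in $q$.}
Let $x\neq x'$ lie in plane $l$ and $y$ in plane $l+1$. Exchanging the values at
$x'$ and $y$ maps the event $\{\alpha_x=0,\alpha_y=1\}$ bijectively onto
$\{\alpha_x=0,\alpha_{x'}=1\}$. By (b) it never decreases the weight. Hence
$u_l\leq w_l$ and $U\leq W$. If $A\geq5(R+2)^2$, then \eqref{ratio} gives
$\gamma_R\leq20/R^2$ for all $q$, all $L$ and all $0<n<|\Lambda|$. This bound does
not use Section~\ref{sec:pair}, whose only purpose is to produce the exponent
$\delta$.

\medskip\noindent
{\bf Phase rotations.}
As $\epsilon\to0$, the vector
$(i\epsilon)^{-1}(e^{i\epsilon F}-\avg{e^{i\epsilon F}})\psi_0$ converges to $\psi$.
Our bounds are therefore also obtained from phase rotations of $\psi_0$,
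orthogonalized against $\psi_0$, in the small-amplitude limit taken in \cite{BCNS}.

\section{A result from the grand canonical ensemble}\label{sec:mode}

It remains to prove the fact used in Theorem~\ref{thm:pair}.

\begin{lemma}[Darroch \cite{Dar}]\label{lem:mode}
Let $S=\sum_x\alpha_x$ be a finite sum of independent $\{0,1\}$-valued variables.
If its mean $M$ is an integer, then $\Prob(S=j)\leq\Prob(S=M)$ for all $j$.
\end{lemma}

\begin{proof}
We show by induction on the integer $j$ that, for every such sum with a real mean
$M\geq j$,
\begin{equation}\label{mono}
\Prob(S=j-1)\leq\Prob(S=j).
\end{equation}
For $j\leq0$ the left side vanishes. Let $j\geq1$, and put $S_x=S-\alpha_x$ and
$p_x=\Prob(\alpha_x=1)$. The mean of $S_x$ is at least $j-1$, so the induction
hypothesis gives
\[
\Prob(S=j-1)=p_x\Prob(S_x=j-2)+(1-p_x)\Prob(S_x=j-1)\leq\Prob(S_x=j-1).
\]
Consequently
\[
j\,\Prob(S=j)=\sum_x\Prob(\alpha_x=1,\,S=j)=\sum_xp_x\Prob(S_x=j-1)
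\geq M\,\Prob(S=j-1),
\]
and \eqref{mono} follows from $M\geq j$. Thus $\Prob(S=j)$ is nondecreasing for
$j\leq M$. The same statement for the variables $1-\alpha_x$ shows that it is
nonincreasing for $j\geq M$.
\end{proof}

\end{document}
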